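\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\mathbf{E}}
\newcommand{\alg}{\texttt{ALG}}
\newcommand{\opt}{\texttt{OPT}}
\newcommand{\iap}{\texttt{IAP}}
\newcommand{\pot}{\textsc{PoT}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dist}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title{The Price of Truthfulness in Online Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a provider that allocates resources over time to selfish jobs, and ask how much welfare it must give up to make truthful reporting a dominant strategy. Offline it gives up nothing, because of the VCG mechanism. We determine the answer for online problems. When each job has one private value in $[1,h]$, the worst-case gap between online algorithms and truthful online mechanisms, over all downward-closed environments, is $(1+o(1))\ln h/\ln\ln h$.

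The upper bound is a black-box reduction. It runs an arbitrary online algorithm once, on randomly perturbed bids, and produces a universally truthful posted-price mechanism. The algorithm may be randomized, preemptive, tardy or non-clairvoyant. The lower bound is unconditional. We construct a problem with a deterministic $(1+o(1))$-competitive algorithm in which every truthful-in-expectation mechanism loses the full factor, even with unlimited computation and deferred payments.

When jobs also have one of $K$ private time windows, the gap is $\Theta(K+K\ln h/\ln(2+K\ln h))$. For $n$ single-parameter jobs with unbounded values, a constant-competitive algorithm yields an $O(\log n/\log\log n)$-competitive mechanism if service can be cancelled in hindsight, and this is also tight.
\end{abstract}

\section{Introduction}

We consider the design of truthful mechanisms for allocating resources over time. A provider receives jobs from selfish clients and wants to maximize the value of the service it delivers. It faces two obstacles: it does not know the future, and it does not know the clients' values. Competitive analysis measures the cost of the first obstacle. Our goal is to measure how much the second one adds.

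This question has mostly been studied one problem at a time. \citet{Porter} showed that in real-time scheduling on one machine, truthfulness raises the optimal deterministic ratio by one, and \citet{HKMP} gave a truthful $2$-competitive mechanism for unit jobs. Large gaps are known under additional requirements. \citet{LN} proved one for deterministic mechanisms when deadlines can be overstated. \citet{BBR} and \citet{FFLMR} proved super-constant gaps when payments must be fixed at the time of allocation, although for single-parameter bidders these gaps close once payments can be deferred. One of the few general results is due to \citet{CDKN}, who showed that prompt truthful schedulers can be combined, truthfully and with optimal regret. Their theorem starts from mechanisms that are already truthful. We ask what it costs to obtain such a mechanism from an algorithm.

\paragraph{An algorithmic benchmark.}
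We compare truthful mechanisms with the best online algorithm for the same problem. The offline version of this comparison is purely computational. \citet{HL} gave a lossless black-box reduction for Bayesian truthfulness, and \citet{CIL} ruled out a general worst-case analogue. For single-value bidders with values in $[1,h]$, \citet{BLP} lose a factor $O(\log h)$ by calling the algorithm repeatedly inside an ascending auction. Online, \citet{AAM} gave a reduction for admission-control algorithms whose later decisions do not depend on the values of accepted requests. That condition excludes, for example, algorithms that use values to decide which job to preempt.

\emph{We show that every $c$-competitive online algorithm for single-parameter jobs with values in $[1,h]$ can be turned into a universally truthful posted-price mechanism with ratio $(1+o(1))\,c\ln h/\ln\ln h$. We also show that, for every integer $c$, there are problems where no truthful mechanism of any kind improves on this, even in the leading constant.}

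To our knowledge this is the first unbounded separation between online algorithms and truthful mechanisms for single-parameter welfare that puts no restriction on randomization, computation or the timing of payments. The two bounds hold for very different classes of mechanisms. In the worst case, lotteries and deferred payments therefore gain nothing asymptotically over prices that are drawn before any bid is seen.

The theorem concerns the worst case over environments, and our hard environments are built for the purpose. We do not claim a super-constant gap for scheduling on identical machines.

\paragraph{Challenges.}
Truthfulness requires that a higher bid never reduce a job's expected service, \emph{whatever happens later}. An online algorithm hedges among possible futures, and a higher bid can change the hedge in a way that hurts the job in some of them. A reduction cannot repair this by trying several runs and keeping the best, since it must act before it knows which run is best.

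A lower bound faces the opposite difficulty. The problem must be easy for an algorithm on every vector of values. A mechanism may then feed that algorithm any fictitious values it likes, and afterwards discard any part of the allocation. The construction has to defeat all such strategies, including rounding, random sampling and bid inflation.

\paragraph{Our techniques.}
Our reduction combines two standard ideas: a random price on a logarithmic scale, as in \citet{AAM}, and a random sample of bidders who are never served, as in \citet{GHW}. Like the transformation of \citet{BKS}, which needs a monotone algorithm, it perturbs bids independently and makes a single call. The new step is to \emph{inflate} the sampled bids, so that each of about $\ln\ln h$ scales above a job's true value carries the same expected value. A competitive algorithm must collect value in proportion to the number of these scales. It cannot tell sampled jobs from paying ones, so paying jobs benefit equally. This saves a factor $\ln\ln h$ over a random price.

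In the lower bound, the provider assigns priorities to jobs before it learns which sets of jobs can run. We arrange about $\ln h/\ln\ln h$ kinds of future, in each of which the welfare comes from jobs of one particular value. By monotonicity, a job with the highest value must be served in each of them as often as those jobs are. We show that any priority it is given works in essentially only one.

\paragraph{Private windows and unbounded values.}
Both arguments extend to jobs that also have private timing requirements, such as arrivals and deadlines, and we prove them in that generality. We also remove the dependence on $h$ for single-parameter jobs. That result assumes that service can be cancelled at the end of the horizon, and it loses $c^2$ in place of $c$, so we show it to be tight only for constant $c$.

\paragraph{Outline.}
Section~\ref{sec:model} defines the model and states the main theorem. Section~\ref{sec:bounded} gives the reduction, and Section~\ref{sec:unbounded} adapts it to unbounded values. The lower bounds are in Section~\ref{sec:lower}.

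\section{Model and definitions}\label{sec:model}

\subsection{Online scheduling environments}

An \emph{environment} has a finite set of potential jobs. An \emph{instance} specifies which jobs are present, a private \emph{type} $(v_j,\theta_j)$ for each of them, and a \emph{scenario}. It is fixed in advance by an oblivious adversary.

The number $v_j>0$ is the value of job $j$ per unit of service. The \emph{window} $\theta_j$ describes its private timing requirements, and belongs to a known partially ordered set $\Theta_j$ with at most $K$ elements. We write $\theta'\preceq\theta$ if $\theta'$ is more demanding, for instance if it has a later arrival, an earlier deadline or a greater length. The \emph{single-parameter} case is $K=1$. The scenario contains everything else that is initially unknown, such as public attributes of jobs, machine availability or hidden running times.

\paragraph{Online algorithms.}
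The environment specifies the actions available at each time and the information revealed about the scenario. These rules do not depend on the values. An online algorithm learns each job's type when the job arrives, and its run results in a bounded vector $q\ge0$ of amounts of service. Its \emph{welfare} is $\sum_j v_jq_j$. A vector is \emph{attainable} if some sequence of actions produces it, and $\opt$ is the supremum of the welfare over attainable vectors. An algorithm is \emph{$c$-competitive} if its expected welfare is at least $\opt/c$ on every instance. All algorithms are assumed to be measurable.

We consider environments that are downward closed in the following sense.
\begin{itemize}[leftmargin=0pc,itemsep=3pt]
\item[] {\bf Removal:} Suppose that $q$ is attainable in one instance, and that a second instance with the same scenario contains some of its jobs with the same windows. Then the restriction of $q$ to those jobs is attainable in the second instance.
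\item[] {\bf Disposal:} The provider can carry out a run while discarding the service of chosen jobs. This affects neither the other jobs nor the information revealed.
\item[] {\bf Tightening:} A job with window $\theta$ can be handled as a job with any window $\theta'\preceq\theta$. It then receives exactly the service it would receive with window $\theta'$.
\end{itemize}
Both settings of \citet{CDKN} have these properties, provided that the output of a job can be withheld. In the clairvoyant one, take $v_j$ to be the job's total value and $q_j$ the indicator of its timely completion. In the non-clairvoyant one, $q_j$ is the running time and the lengths belong to the scenario.

\subsection{The price of truthfulness}

A \emph{mechanism} is an online algorithm that acts on reported types and charges payments, possibly at the end of the horizon. A job's utility is $v_jq_j$ minus its payment. As in \citet{HKMP}, a job may report any value in the allowed range and any window $\hat\theta_j\preceq\theta_j$.

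A mechanism is \emph{truthful} if, for every scenario and all reports of the other jobs, reporting its type maximizes a job's expected utility. The expectation is over the mechanism's coins only. We also require that expected payments, and the expected utilities of truthful jobs, be nonnegative. The mechanism is \emph{universally truthful} if these conditions hold for every outcome of the coins.

The \emph{price of truthfulness} $\pot(K,h)$ is the infimum of the numbers $\rho$ with the following property: every environment with at most $K$ windows per job that has a $c$-competitive algorithm also has a truthful mechanism that is $c\rho$-competitive on instances with values in $[1,h]$. Define
\[
R(K,h)\triangleq K+\frac{K\ln h}{\ln(2+K\ln h)}.
\]

\begin{theorem}\label{thm:main}
For all $K\ge1$ and $h\ge2$, $\pot(K,h)=\Theta(R(K,h))$. If $h\to\infty$ and $K=h^{o(1)}$, then $\pot(K,h)=(1+o(1))R(K,h)$. In particular,
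\[
\pot(1,h)=(1+o(1))\,\frac{\ln h}{\ln\ln h}.
\]
\end{theorem}

The theorem is the combination of Corollaries~\ref{cor:upper} and~\ref{cor:lower}.

\section{The bounded-value setting}\label{sec:bounded}

In this section values lie in $[1,h]$, and $\alg$ is an arbitrary $c$-competitive online algorithm. The reduction has two parameters, which we optimize at the end.

\begin{theorem}\label{thm:upper}
For every $D>0$ and $\delta\in(0,1)$ there is a universally truthful mechanism with competitive ratio at most
\[
\frac{c}{D}\left(\frac{K(\ln h+D)}{1-\delta}+\frac{e^D}{\delta}\right).
\]
It runs $\alg$ once, on an instance with values in $[1,he^D]$.
\end{theorem}

\subsection{The mechanism}

If $|\Theta_j|<K$, pad $\Theta_j$ with dummy windows that are incomparable to all real ones.

\begin{definition}\label{def:iap}
The Inflate-And-Post mechanism, or $\iap$, runs $\alg$ on the jobs \emph{submitted} by the following rule. The random choices are independent across jobs and do not depend on the reports. Let $(\hat v_j,\hat\theta_j)$ be the report of job $j$.

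\medskip\hrule
\begin{enumerate}[itemsep=3pt,topsep=4pt]
\item With probability $\delta$, job $j$ is a \emph{decoy}.
\begin{enumerate}
\item Draw $u$ from the exponential distribution with mean $1$.
\item If $u\le D$, submit $j$ with type $(\hat v_je^u,\hat\theta_j)$.
\item Discard any service given to $j$, and charge it nothing.
\end{enumerate}
\item Otherwise $j$ is a \emph{customer}.
\begin{enumerate}
\item Draw a window $\theta'$ uniformly from $\Theta_j$, and a price $p$ with $\ln p$ uniform in $[-D,\ln h]$.
\item If $\theta'\preceq\hat\theta_j$ and $p\le\hat v_j$, submit $j$ with type $(pe^D,\theta')$. Give it the service that $\alg$ assigns, and charge $p$ per unit.
\item Otherwise reject $j$ and charge it nothing.
\end{enumerate}
\end{enumerate}
\hrule\medskip
A job is shown to $\alg$ at the arrival time of its submitted type, and $\alg$ is not told its role.
\end{definition}

\paragraph{Design choices.}
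A customer's submitted type depends only on the offer, so no monotonicity is needed from $\alg$. A decoy is inflated by $e^u$ with density $e^{-u}$, so every $u\in[0,D]$ contributes equally to its expected submitted value. Customers are submitted at $e^D$ times their price, so that a job can reach every one of these inflated values as a customer too.

\subsection{Truthfulness}

\begin{lemma}\label{lem:truth}
$\iap$ is universally truthful.
\end{lemma}

\begin{proof}
Fix the scenario, the other reports and all coins. A decoy has utility zero whatever it reports. A customer's report affects the run only by determining whether it is submitted. If it is submitted, then $\theta'\preceq\hat\theta_j\preceq\theta_j$, and its utility is $(v_j-p)q$ for an amount $q\ge0$ that does not depend on the report. Otherwise its utility is zero. If $\theta'\not\preceq\theta_j$, no permitted report gets it submitted. If $\theta'\preceq\theta_j$, the true report gets it submitted exactly when $v_j\ge p$. In both cases the true report is optimal and gives nonnegative utility.
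\end{proof}

The mechanism remains truthful when deadlines can be overstated, provided that output is released only at the submitted deadline, as in \citet{Porter}. An offer that ends after the true deadline is then worthless.

\subsection{Welfare}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:truth} it remains to bound the welfare under true reports. Let $y_j(u,\theta)$ be the expected service that $\alg$ assigns to $j$ when $j$ is submitted with type $(v_je^u,\theta)$. The expectation is over the coins of $\alg$ and of the other jobs, so $y_j$ does not depend on the role of $j$. Put
\[
Y\triangleq\sum_j v_j\sum_{\theta\preceq\theta_j}\int_{-\ln v_j}^{D}y_j(u,\theta)\,du,
\qquad
r\triangleq\frac{1-\delta}{K(\ln h+D)}.
\]
For each $\theta\preceq\theta_j$, job $j$ is submitted as a customer with type $(v_je^u,\theta)$ with density $r$ on $u\in[-\ln v_j,D]$. Hence the expected welfare of $\iap$ is exactly $rY$.

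Let $V$ be the expected welfare of $\alg$, measured in submitted values. Job $j$ is submitted as a decoy with type $(v_je^u,\theta_j)$ with density $\delta e^{-u}$ on $[0,D]$. Therefore
\begin{equation}\label{eq:Vupper}
V=\sum_j v_j\Bigl(r\sum_{\theta\preceq\theta_j}\int_{-\ln v_j}^{D}e^uy_j(u,\theta)\,du+\delta\int_0^Dy_j(u,\theta_j)\,du\Bigr)\le(re^D+\delta)\,Y.
\end{equation}

Now let $q$ be attainable in the true instance. By Removal, its restriction to the submitted decoys is attainable in the submitted instance. The expected submitted value of this restriction is $\sum_jv_jq_j\,\delta\int_0^De^ue^{-u}du=\delta D\sum_jv_jq_j$. The submitted instance is independent of the coins of $\alg$, so competitiveness gives
\begin{equation}\label{eq:Vlower}
V\ge\delta D\cdot\opt/c.
\end{equation}
Together, \eqref{eq:Vupper} and \eqref{eq:Vlower} give $\opt\le\frac cD\bigl(\frac1r+\frac{e^D}\delta\bigr)\cdot rY$, as claimed.
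\end{proof}

\begin{corollary}\label{cor:upper}
For $h\ge2$, $\pot(K,h)\le10R(K,h)$. As $K\ln h\to\infty$, $\pot(K,h)\le(1+o(1))R(K,h)$.
\end{corollary}

\begin{proof}
Let $N=K\ln h\ge\ln2$. With $\delta=1/2$ and $D=\ln(2+N)$, the loss in Theorem~\ref{thm:upper} is $2K+(4+4N)/D\le10R(K,h)$. With $\delta=1/\ln N$ and $e^D=N/\ln^2N$, it is $(1+o(1))(K+N/\ln N)$.
\end{proof}

\section{Unbounded values}\label{sec:unbounded}

We now let $K=1$ and allow arbitrary positive values, with at most $n$ jobs. Say that an environment allows \emph{late cancellation} if, at the end of the horizon, the provider knows the scenario and can still discard the service of any job.

\begin{theorem}\label{thm:unbounded}
Suppose that a single-parameter environment with at most $n$ jobs allows late cancellation and has a $c$-competitive algorithm $\alg$. Let $N=\ln(nc^2)$. Then the environment has a truthful mechanism that is $(1+o(1))\,c^2N/\ln N$-competitive for arbitrary values, as $N\to\infty$.
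\end{theorem}

We replace the random price by a random geometric sequence of values. Its terms are so far apart that a job that matters at one term dominates the instance at the next. Discarding service to restore monotonicity between far-apart values was used offline by \citet{Suk}. Set
\[
\delta=1/\ln N,\qquad e^D=N/\ln^2N,\qquad \Lambda=D+\ln(nc^2/\delta^2),
\]
and assume that $N$ is large enough that $\delta<1\le D$.

\begin{definition}
The Inflate-And-Round mechanism is as follows.

\medskip\hrule
\begin{enumerate}[itemsep=3pt,topsep=4pt]
\item Choose and treat decoys as in Definition~\ref{def:iap}.
\item For each customer $j$, draw $U_j$ uniformly from $[0,\Lambda)$. Submit $j$ with the largest value $z_j\le\hat v_je^D$ of the form $e^{U_j+k\Lambda}$, $k\in\mathbb Z$.
\item At the end, let $y_j(z)$ be the expected service that $\alg$ assigns to $j$ when $j$ is submitted with value $z$, given the scenario and the other reports. Let
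\[
\tilde y_j(z)\triangleq\inf_{k=0,1,2,\ldots}y_j(ze^{k\Lambda}).
\]
Keep the service of customer $j$ with probability $\tilde y_j(z_j)/y_j(z_j)$, where $0/0=0$.
\item Let $x_j(v)$ be the resulting expected service of $j$ when it reports $v$. Charge it $\hat v_jx_j(\hat v_j)-\int_0^{\hat v_j}x_j(v)\,dv$.
\end{enumerate}
\hrule
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
For fixed $U_j$, a higher report can only move $z_j$ up its geometric sequence, along which $\tilde y_j$ is nondecreasing. So $x_j$ is nondecreasing. By \citet{Myerson}, a nondecreasing $x_j$ with the payment in step (4) is truthful, with nonnegative payments and utilities.

Let $Q_j$ be the supremum of the service attainable for $j$, so that $y_j\le Q_j$. Suppose that $j$ is submitted with value $z'$. The submitted instance then has optimum at least $z'Q_j$. Every other job is submitted with at most $e^D$ times its value, so together the others contribute at most $e^D\opt$ to the welfare of $\alg$. Hence $z'y_j(z')\ge z'Q_j/c-e^D\opt$. Applying this with $z'=ze^{k\Lambda}$ for all $k\ge1$ gives
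\[
z\,\tilde y_j(z)\ge z\,y_j(z)/c-e^{D-\Lambda}\opt\qquad\text{for all }z>0.
\]
Write $z_j$ for the submitted value of $j$ in either role, sum over the submitted jobs, and take expectations. Inequality \eqref{eq:Vlower} still holds, and $ne^{D-\Lambda}=\delta^2/c^2$, so
\begin{equation}\label{eq:tilde}
\E\Bigl[\sum_jz_j\tilde y_j(z_j)\Bigr]\ge\frac{\delta D-\delta^2}{c^2}\,\opt\ge\frac{(1-\delta)\delta D}{c^2}\,\opt.
\end{equation}

For a customer, $\ln(z_j/v_j)$ is uniform in $(D-\Lambda,D]$. The expected welfare of the mechanism is therefore $r\tilde Y$, where
\[
r=\frac{1-\delta}{\Lambda},\qquad \tilde Y=\sum_jv_j\int_{D-\Lambda}^D\tilde y_j(v_je^u)\,du.
\]
As in \eqref{eq:Vupper}, the left side of \eqref{eq:tilde} is at most $(re^D+\delta)\tilde Y$. Since $\Lambda=N+O(\ln N)$, the competitive ratio is at most
\[
\frac{c^2}{(1-\delta)D}\left(\frac{\Lambda}{1-\delta}+\frac{e^D}{\delta}\right)=(1+o(1))\,\frac{c^2N}{\ln N}.\qedhere
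\]
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We first state the lower bound with explicit parameters. The main case is $K=c=1$.

\begin{theorem}\label{thm:lower}
Let $K,L,c\ge1$, $\beta\ge2$ and $1/\eps\ge4$ be integers, and put
\[
M=KL,\qquad B=7M/\eps^2,\qquad H=\beta B^{L-1}.
\]
For every $n\ge300KM^3H/\eps^5$ there is an environment with $n$ potential jobs, $K$ possible deadlines and late cancellation such that:
\begin{enumerate}[itemsep=2pt]
\item There is an online algorithm that is $c/(1-3\eps)$-competitive for arbitrary values. It is deterministic if $c=1$.
\item On instances with values in $[1,H]$, every truthful mechanism has competitive ratio at least
\[
\frac{1-1/\beta}{1+5\eps}\cdot cM.
\]
\end{enumerate}
\end{theorem}

Choosing $L$ as large as the value range permits gives the following. The calculation is in Appendix~\ref{app:param}.

\begin{corollary}\label{cor:lower}
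For $h\ge2$, $\pot(K,h)=\Omega(R(K,h))$. If $h\to\infty$ and $K=h^{o(1)}$, then $\pot(K,h)\ge(1-o(1))R(K,h)$. Moreover, there are single-parameter environments with $n$ potential jobs, late cancellation and a deterministic $(1+o(1))$-competitive algorithm in which every truthful mechanism has ratio at least $(1-o(1))\ln n/\ln\ln n$.
\end{corollary}

\subsection{The environment}

The provider sets priorities, and a lower-level dispatcher later uses them to select jobs. All jobs arrive at time $0$, and the window of job $i\in[n]$ is a deadline $d_i\in[K]$.

At time $0$ the provider irrevocably chooses one of $c$ servers. It also gives each job a \emph{tag}, consisting of a weight $w_i\ge0$ and an expiry time $e_i\in[K]$. Then the scenario is revealed. It names the one server that works, the time $t\in[K]$ at which it works, and a downward-closed family $\F$ of sets of jobs that it can run.

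The \emph{effective weight} of job $i$ at time $t$ is $w^t_i=w_i$ if $e_i\ge t$, and $w_i^t=0$ otherwise. Among the sets in $\F$ whose jobs all have positive effective weight, the dispatcher selects a set $X$ of maximum weight, breaking ties by a fixed rule. Let $W=w(X)$. A job $i\in X$ is \emph{regular} if all of the following hold:
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item the jobs $j\in X$ with $w_j\le w_i$ have total weight at least $\eps W$;
\item the jobs $j\in X$ with $w_j\ge w_i$ have total weight at least $\eps W$;
\item the jobs $j\in X$ with $e_j\ge e_i$ have total weight at least $\eps W$.
\end{enumerate}
If the provider chose the working server, it may run any set of regular jobs at time $t$. Otherwise it runs nothing. Job $i$ receives one unit of service if it is run and $t\le d_i$.

\begin{lemma}\label{lem:alg}
The attainable sets of served jobs are the sets in $\F$ whose jobs are present and have deadline at least $t$. Choosing a random server and the tags $(w_i,e_i)=(v_i,d_i)$ is $c/(1-3\eps)$-competitive.
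\end{lemma}

\begin{proof}
Every served set has the stated form. Conversely, given such a set, tag its jobs $(1,t)$ and give all others weight $0$. The dispatcher selects this set, and all of its jobs are regular.

With the tags $(v_i,d_i)$ we have $W=\opt$. Apply the failure of (a) to the heaviest job that violates it: the jobs violating (a) weigh at most $\eps W$ in total. The same holds for (b), using the lightest violator, and for (c), using the violator with the earliest expiry. So the regular jobs are worth at least $(1-3\eps)\opt$.
\end{proof}

The first statement implies Removal. Disposal, Tightening and late cancellation hold because the provider sees the whole scenario before deciding which regular jobs to run.

\subsection{The distribution over instances}

Set
\[
\gamma=\frac{\eps}{M},\qquad \sigma=\frac{\eps\gamma^2}{20},\qquad k_*=\frac5\eps,\qquad k_\ell=\frac{k_*H}{B^\ell},\qquad s=\frac{k_*H}{\gamma},
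\]
for $\ell=0,\ldots,L-1$. Note that $B=7/(\eps\gamma)$, and that $1/\gamma$, $k_*$ and the $k_\ell$ are integers. There are $M$ ordinary classes of jobs and one top class.
\begin{center}
\begin{tabular}{lcccc}
\hline
class & value & deadline & quota & expected size\\
\hline
$(d,\ell)$, for $d\in[K]$ and $0\le\ell<L$ & $B^\ell$ & $d$ & $k_\ell$ & $k_\ell/(\gamma\sigma)$\\
top & $H$ & $K$ & $k_*$ & $k_*/\gamma$\\
\hline
\end{tabular}
\end{center}
The expected sizes sum to at most $3Kk_0/(\gamma\sigma)=300KM^3H/\eps^5\le n$.

An instance is drawn from the distribution $\dist$ as follows. Each job independently joins each class with probability equal to its expected size divided by $n$, and is absent with the remaining probability. The working server and an ordinary class $(t,\ell)$ are chosen independently and uniformly, and the server works at time $t$. The \emph{target} $S$ contains each job of class $(t,\ell)$ independently with probability $\sigma$. The family $\F$ consists of
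\begin{itemize}[itemsep=1pt]
\item all subsets of $S$;
\item all sets of jobs with deadlines before $t$;
\item all \emph{quota sets}: subsets of a single class with deadline at least $t$ that avoid $S$ and whose size is at most the quota of the class.
\end{itemize}

The target has expected value $s$, so $\E[\opt]\ge s$. Sets of the second kind yield no welfare, and a quota set is worth at most $k_*H=\gamma s$. These two kinds of set constrain the tags: if the provider distorts values or deadlines by much, the dispatcher selects one of them in place of the target.

We also need the \emph{raised} distribution $\dist'$. Choose a job $i\in[n]$ and a class $(t,\ell)$ uniformly and independently. Draw the rest of the instance from $\dist$, conditioned on this class being chosen and on $i\in S$. Finally, change the type of $i$ to $(H,K)$ and \emph{leave the scenario unchanged}.

\begin{lemma}\label{lem:mono}
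Under $\dist$, the expected welfare that a truthful mechanism obtains from jobs of $S$ is at most
\[
\frac{s}{1-1/\beta}\cdot\Pr_{\dist'}[\,i\text{ is run}\,].
\]
\end{lemma}

\begin{proof}
Given $(t,\ell)$, each job is in $S$ with probability $s/(nB^\ell)$, and then has value $B^\ell$. The welfare in question is therefore $s$ times the probability that $i$ is run in the experiment defining $\dist'$, with the last step omitted.

Fix the scenario and the other types. Let $x$ and $x'$ be the probabilities that $i$ is run when it reports $(B^\ell,t)$ and $(H,K)$, respectively. The expected payment for the first report is at most $B^\ell x$. A job of type $(H,K)$ may make that report, and then has utility at least $(H-B^\ell)x$. Its utility from the true report is at most $Hx'$. Since $B^\ell\le H/\beta$, truthfulness gives $x'\ge(1-1/\beta)x$.
\end{proof}

\subsection{A raised job is rarely regular}

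The next lemma does not use truthfulness.

\begin{lemma}\label{lem:key}
For every randomized rule that assigns tags based on the types, $\Pr_{\dist'}[\,i\text{ is regular}\,]\le1/M+4\gamma$.
\end{lemma}

\begin{proof}
We can sample $\dist'$ in the following order. First choose $i$, give it the top type, draw the classes of the other jobs, and let the rule assign the tags. Then choose $(t,\ell)$ uniformly. Finally, sample $S'=S\setminus\{i\}$ from the jobs of class $(t,\ell)$ at rate $\sigma$. In particular, $(t,\ell)$ is independent of the tags.

For each time $\tau\in[K]$, let $P_\tau$ be the largest value of $w^\tau(A)$ over sets $A$ that avoid $i$, lie in a single class with deadline at least $\tau$, and have size at most the quota of that class. Then $P_\tau$ is nonincreasing in $\tau$. Let $J_\tau$ be the total effective weight at time $\tau$ of the jobs with deadline before $\tau$. Define
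\[
t^\circ\triangleq\max\{\tau\le e_i:\ J_\tau\le4P_\tau/\gamma\},
\]
which exists because $J_1=0$. All of these quantities are determined before $(t,\ell)$ is chosen.

Write $P=P_t$. Let $T$ consist of the $k_\ell$ jobs of class $(t,\ell)$ with the largest effective weights at time $t$, or of the whole class if it is smaller. Then $w^t(T)\le P$, and every other job of the class has effective weight at most $P/k_\ell$.

\medskip\noindent\emph{Step 1: four likely events.} We claim that each of the following fails with probability at most $\gamma$:
\begin{enumerate}[label=(E\arabic*),itemsep=1pt,leftmargin=3.2em]
\item $|S'|\le2k_\ell/\gamma$;
\item $w^t_i\le\eps P/5$;
\item $w^t(S'\cap T)\le\eps P/5$;
\item if $t<t^\circ$, then $w^{t^\circ}(S')\le\eps P/5$.
\end{enumerate}

For (E1), given $(t,\ell)$, the variable $|S'|$ is binomial with mean at most $k_\ell/\gamma$. By Chebyshev's inequality the failure probability is at most $\gamma/k_\ell\le\gamma$.

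For (E2), fix $t$. Call a top job \emph{leading} if fewer than $k_*$ other top jobs have at least its effective weight. Whatever the types and tags, at most $k_*$ jobs are leading. Under $\dist$ each job is a top job with probability $k_*/(\gamma n)$, so
\[
\sum_{j\in[n]}\frac{k_*}{\gamma n}\,\Pr_{\dist}[\,j\text{ is leading}\mid j\text{ is a top job}\,]\le k_*.
\]
Given $i$, the types under $\dist'$ are distributed as under $\dist$ conditioned on $i$ being a top job. Hence $i$ is leading with probability at most $\gamma$. If it is not leading, then $P\ge k_*w_i^t$, which is (E2).

For (E3) and (E4), condition on everything except $S'$. The expectation of $w^t(S'\cap T)$ is at most $\sigma P$. If $t<t^\circ$, every job of class $(t,\ell)$ is counted in $J_{t^\circ}$, so the expectation of $w^{t^\circ}(S')$ is at most $\sigma J_{t^\circ}\le4\sigma P_{t^\circ}/\gamma\le4\sigma P/\gamma$. Both expectations are at most $\gamma\cdot\eps P/5$, and Markov's inequality applies.

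\medskip\noindent\emph{Step 2: the weight of the selected set.} From now on, suppose that (E1)--(E4) hold and that $i$ is regular. Then $e_i\ge t$ and $0<w_i\le\eps P/5$, so $P>0$. The only sets of $\F$ that contain $i$ are subsets of $S$. Thus $X\subseteq S$.

If the maximum defining $P$ is attained in a class other than $(t,\ell)$, some quota set has effective weight $P$. Otherwise $w^t(T)=P$, and by (E3) the quota set $T\setminus S$ has effective weight at least $P/2$. In both cases $W\ge P/2$, because $X$ has maximum weight. On the other hand, by (E1) we can split $S'$ into $2/\gamma$ sets of size at most $k_\ell$, each of effective weight at most $P$. Adding the weight of $i$, we obtain
\begin{equation}\label{eq:W}
P/2\le W\le4P/\gamma.
\end{equation}

\medskip\noindent\emph{Step 3: the time is determined.} The jobs with deadline before $t$ form a set of $\F$, so $J_t\le W\le4P/\gamma$. As $t\le e_i$, this shows that $t\le t^\circ$. Suppose that $t<t^\circ$. Since $e_i\ge t^\circ$, (E2) and (E4) show that the jobs $j\in X$ with $e_j\ge e_i$ weigh at most
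\[
w_i+w^{t^\circ}(S')\le2\eps P/5<\eps W.
\]
This contradicts (c). Hence $t=t^\circ$.

\medskip\noindent\emph{Step 4: the level is determined.} Suppose that $w_i>P/k_\ell$. Then every job $j\in X\setminus\{i\}$ with $w_j\ge w_i$ lies in $S'\cap T$. By (E2) and (E3), these jobs and $i$ together weigh at most $2\eps P/5<\eps W$, contradicting (b). So $w_i\le P/k_\ell$. In the other direction, \eqref{eq:W}, (a) and (E1) give
\[
\eps P/2\le\eps W\le|S|\,w_i\le3k_\ell w_i/\gamma.
\]
Since $t=t^\circ$, we conclude that
\begin{equation}\label{eq:window}
\frac{\eps\gamma}{6}\le\frac{k_\ell\,w_i}{P_{t^\circ}}\le1.
\end{equation}
Consecutive quotas $k_\ell$ differ by the factor $B=7/(\eps\gamma)$, so at most one $\ell$ satisfies \eqref{eq:window}.

We have shown that, when (E1)--(E4) hold, $i$ can be regular for only one pair $(t,\ell)$, and this pair is determined before $(t,\ell)$ is drawn. It is drawn with probability $1/M$.
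\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The first claim is Lemma~\ref{lem:alg}. For the second, consider a truthful mechanism under $\dist$. It chooses the working server with probability $1/c$, independently of the tags and of the rest of the instance, and the same is true under $\dist'$. The jobs it runs lie in one set of $\F$, so jobs outside $S$ contribute at most $\gamma s/c$ in expectation. By Lemmas~\ref{lem:mono} and~\ref{lem:key}, its expected welfare is at most
\[
\frac sc\left(\gamma+\frac{1/M+4\gamma}{1-1/\beta}\right)\le\frac{s}{cM}\cdot\frac{1+5\eps}{1-1/\beta}.
\]
Since $\E[\opt]\ge s$, the claim follows.
\end{proof}

\subsection{Fixed capacity}

In the environment above, the scenario limits what the provider can do with jobs that it already has. The separation does not depend on this kind of uncertain supply. The following theorem is proved in Appendix~\ref{app:fixed}.

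\begin{theorem}\label{thm:fixed}
For all large $h$ there is a single-parameter environment with the following properties. The only uncertainty concerns future jobs, and the provider can always keep the jobs it holds by rejecting new ones. There is a $4$-competitive online algorithm, but every truthful mechanism has ratio $\Omega(\log h/\log\log h)$ on values in $[1,h]$.
\end{theorem}

\appendix
\section{Deferred proofs for the lower bounds}

\subsection{Choosing the parameters}\label{app:param}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
Given $\eps$ and $\beta\le h$, let
\[
\bar B=\frac{7K(1+\ln h)}{\eps^2},\qquad L=1+\left\lfloor\frac{\ln(h/\beta)}{\ln\bar B}\right\rfloor.
\]
Then $L\le1+\ln h$, so $B\le\bar B$ and $H\le h$. For every integer $c$, Theorem~\ref{thm:lower} gives an environment witnessing
\[
\pot(K,h)\ge\frac{(1-3\eps)(1-1/\beta)}{1+5\eps}\cdot KL.
\]
With $\eps=1/6$ and $\beta=2$ we have $\ln\bar B=O(\ln(2+K\ln h))$, and so $KL=\Omega(R(K,h))$. With $\beta=1/\eps=\lceil\ln\ln h\rceil$ and $h\to\infty$ we have $\ln\bar B=(1+o(1))\ln(K\ln h)$. Thus $KL\ge(1-o(1))K\ln h/\ln(K\ln h)$, which is $(1-o(1))R(K,h)$ when $K=h^{o(1)}$.

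For the last statement take $K=c=1$ and $\beta=1/\eps=\lceil\ln\ln n\rceil$, and now let
\[
\bar B=\frac{7\ln n}{\eps^2},\qquad L=\left\lfloor\frac{\ln(n/\ln^4n)}{\ln\bar B}\right\rfloor=(1-o(1))\frac{\ln n}{\ln\ln n}.
\]
Then $L\le\ln n$ and $H\le\bar B^L\le n/\ln^4n$. So $300L^3H/\eps^5\le n$ for large $n$, and Theorem~\ref{thm:lower} applies.
\end{proof}

\subsection{The lower bound with fixed capacity}\label{app:fixed}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Use the notation of Section~\ref{sec:lower} with $K=c=1$, $\eps=1/6$ and $\beta=2$. Choose $M=L=\Omega(\log h/\log\log h)$ with $H\le h$, as in Appendix~\ref{app:param}.

\medskip\noindent\emph{The environment.} There are $G$ batches of $n$ potential jobs. When batch $g$ arrives, the provider irrevocably tags its jobs and admits any subset of them. It may cancel admitted jobs later, and the jobs it holds at the end each receive one unit of service. The jobs of batch $g$ carry downward-closed families $\F_1,\ldots,\F_{g-1}$ as a public attribute. There is one constraint: while any job of a batch after $g$ is held, every held job of batch $g$ must be regular with respect to $\F_g$. The constraint is downward closed, and rejecting new jobs never violates it.

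\medskip\noindent\emph{The algorithm.} For $g<G$, let $\opt_g$ be the largest value of a set of jobs of batch $g$ that lies in $\F_g$. Let $V_{\max}$ be the largest total value of a batch. As in Lemma~\ref{lem:alg},
\[
\sum_{g<G}\opt_g\le\opt\le\sum_{g<G}\opt_g+V_{\max}.
\]
One strategy admits every job, uses values as weights, and cancels irregular jobs when it must. It obtains at least $\frac12\sum_{g<G}\opt_g$. A second strategy holds only the most valuable batch seen so far, and obtains $V_{\max}$. Choosing between them with a fair coin is $4$-competitive.

\medskip\noindent\emph{The lower bound.} Draw the types and the family $\F_g$ of each batch independently, from $\dist$ with probability $1-\gamma$ and from $\dist'$ with probability $\gamma$. Then $\E[\opt]\ge(1-\gamma)(G-1)s$.

Fix a truthful mechanism, and call a batch \emph{final} if it is the last one with a served job. The final batch is worth at most $nH$. In every other batch the served jobs are regular. Let $\lambda_g$ be the probability that batch $g$ is final, given that it is drawn from $\dist'$. At most one batch is final, so $\sum_g\gamma\lambda_g\le1$.

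Suppose that batch $g$ is drawn from $\dist'$. The most valuable set of $\F_g$ has expected value at most $\gamma s+H+s\le3s$. The tags of batch $g$ depend only on its types, on earlier batches and on the mechanism's coins. Treating the earlier batches as additional coins, Lemma~\ref{lem:key} shows that the raised job is served with probability at most $1/M+4\gamma+\lambda_g$.

Suppose instead that batch $g$ is drawn from $\dist$. The proof of Lemma~\ref{lem:mono} applies with the other batches held fixed, and their distribution is the same in the two cases. So the target contributes at most $2s(1/M+4\gamma+\lambda_g)$ in expectation. Unless the batch is final, its other jobs contribute at most $\gamma s$.

Since $\gamma=1/(6M)$, the expected welfare is at most
\[
nH+\sum_{g=1}^G\Bigl(3\gamma s+\gamma s+2s\bigl(1/M+4\gamma+\lambda_g\bigr)\Bigr)\le nH+\frac{2s}{\gamma}+\frac{4Gs}{M}.
\]
As $1-\gamma\ge5/6$, the competitive ratio is at least $M/5$ once $G$ is large enough.
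\end{proof}

\end{document}
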